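\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\tG}{\widetilde G}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}

\title{Tame torsors and Abhyankar's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

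\begin{document}

\begin{abstract}
Let $A_D$ be the localization of a regular henselian local ring $A$ at a
strict normal crossing divisor $D$. P.~Gille proved that a tame loop torsor
over $A_D$ is determined by its class over a certain discretely valued field
$K_v$. We replace the loop hypothesis by tameness at the generic points of
$D$. Such a torsor always has the same class over $K_v$ as a unique loop
torsor. If $A$ is excellent and contains a field, the two torsors are
generically isomorphic as soon as the loop torsor involves at most three
branches of $D$. If $D$ itself has at most three branches, they are isomorphic
under an isotropy condition which cannot be dropped. There are similar results
in mixed characteristic. We also answer a question of Gille on quadratic forms.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Abhyankar's lemma can be read as a statement about torsors under finite groups.
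Let $A$ be a regular henselian local ring of dimension $d\geq 1$, with fraction
field $K$, residue field $k$ of characteristic exponent $p$, and regular system
of parameters $(f_1,\dots,f_d)$. Fix $1\leq r\leq d$ and put
$$
D_i=\mathrm{div}(f_i),\qquad D=D_1+\dots+D_r,\qquad A_D=A[1/f_1\cdots f_r].
$$
A Galois cover of $A_D$ which is tame at the generic points of $D$ is split by
extracting roots of $f_1,\dots,f_r$ over an unramified extension of $A$. Thus a
condition in codimension one forces the torsor to be given by a cocycle without
denominators. Such cocycles make sense for every smooth $A$-group scheme, and
they define the \emph{tame loop torsors}. For the orthogonal group these are
the diagonal quadratic forms. This paper is about Abhyankar's lemma for groups
of positive dimension.

Loop torsors were first studied over Laurent polynomial rings, by Gille and
Pianzola \cite{GP}. In that setting Chernousov, Gille and Pianzola showed, in
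good characteristic, that every torsor is generically isomorphic to a unique
loop torsor \cite{CGP}. Stavrova showed, in characteristic zero, that one gets
an actual isomorphism for isotropic groups \cite{Sta}.

Over $A_D$ the theory is due to Gille \cite{G}. Consider an exact sequence of
smooth $A$-group schemes
\begin{equation}\label{eq_shape}
1\to G\to \tG\to J\to 1
\end{equation}
with $G$ reductive and $J$ twisted constant. Let $K_v$ be the completion of $K$
for the order valuation $v$ of $A$. The main theorem of \cite{G} states that
\begin{equation}\label{eq_gille}
H^1_{\mathrm{tame\ loop}}(A_D,\tG)\longrightarrow H^1(K_v,\tG)
\end{equation}
is injective. It says nothing about torsors which are not known to be loop. In
its application to local-global principles \cite{GPa}, the torsors are first
reduced to finite subgroups. For quadratic forms, the case of arbitrary torsors
is raised as a question at the end of \cite[\S 7.2]{G}.

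We call a class $\xi\in H^1(K,\tG)$ \emph{$D$-tame} if it is unramified at the
height one primes of $A_D$ and is a tame loop class over the henselization of
$K$ at each $D_i$ (see \S\ref{ss_tame}). A torsor over $A_D$ is $D$-tame if its
generic fiber is. This is a condition in codimension one. It holds for
\emph{every} torsor over $A_D$ if $k$ has characteristic zero, and more
generally if $p$ is good for $\tG$ (Lemma \ref{lem_auto}).

We call $(A,D)$ \emph{admissible} if $A$ is excellent, $r\leq 3\leq d$, and,
for a suitable choice of parameters,
$$
\widehat A=S[[f_3,\dots,f_d]],
$$
where $S$ is a complete regular local ring with regular system of parameters
$(f_1,f_2)$. By Cohen's theorem the last condition holds if $A$ contains a
field, or if $p\in\{f_1,f_2\}$. The ring $S$ may also be ramified, for example
$S=\mathbb Z_p[[f_1,f_2]]/(p-f_1f_2)$.

\begin{theorem}\label{thm_main}
Let $\xi\in H^1(K,\tG)$ be a $D$-tame class.

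\smallskip
\noindent{\rm(1)} There is a tame loop torsor $E_\xi$ over $A_D$, unique up to
isomorphism, which has the same class as $\xi$ over $K_v$. Thus
\eqref{eq_gille} is a bijection onto the image of the set of all $D$-tame
classes.

\smallskip
\noindent{\rm(2)} The class $\xi$ is the generic fiber of $E_\xi$ in each of
the following cases:
\begin{enumerate}
\item[(a)] $d\leq 2$;
\item[(b)] $(A,D)$ is admissible;
\item[(c)] $A$ is excellent and contains a field, $r$ is arbitrary, and $E_\xi$
is a tame loop torsor for the sum of at most three of the $D_i$.
\end{enumerate}

\smallskip
\noindent{\rm(3)} Suppose that $\xi$ is the generic fiber of a torsor $E$ over
$A_D$. Then $E\cong E_\xi$ in case {\rm(a)}. The same holds in case {\rm(b)} if
$({}^E G)_{K_v}$ is totally isotropic and if, when $r=3$, the ring $A_D$
contains a field.
\end{theorem}

In cases (a) and (b), the injectivity of \eqref{eq_gille} therefore extends to
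all $D$-tame classes. In characteristic zero no hypothesis on the torsors is
left.

\begin{corollary}
Assume that $A$ is excellent and that $k$ has characteristic zero. Let $E,E'$
be arbitrary $\tG$-torsors over $A_D$.

\smallskip
\noindent{\rm(1)} If $E$ is trivial over $K_v$, it is trivial over $K$.

\smallskip
\noindent{\rm(2)} If $r\leq3$ and $E_{K_v}\cong E'_{K_v}$, then
$E_K\cong E'_K$. If moreover $d\leq 2$ or $({}^EG)_{K_v}$ is totally isotropic,
then $E\cong E'$.
\end{corollary}

Tameness cannot be omitted, and neither can isotropy when $d\geq3$
(\S\ref{ss_counter}). The statement one would like is Theorem
\ref{thm_main}.(2) for all pairs $(A,D)$. We neither prove nor disprove it.
It remains open here when four or more branches are involved, and for
non-admissible pairs of mixed characteristic with $d\geq 3$. Remark
\ref{rem_end}.(a) identifies the missing step in equal characteristic. For the
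orthogonal group we do obtain it for all $A$ and $r$, which answers Gille's
question (Proposition \ref{prop_witt}).

The proofs treat a tame class as an equivariant torsor on a Kummer cover,
defined outside a closed subset of codimension $\geq3$. This point of view is
familiar from parahoric bundles on curves \cite{BS}. We extend the torsor to a
projective line by Harbater's formal patching \cite{H}. Passing to a line is
the strategy used for the Grothendieck--Serre conjecture in \cite{CTO,FP}, but
here the torsor is not known to be generically trivial, and the patch is found
by specializing along a flag. The rescaling of the line which removes the group
action is akin to the diagonal argument of \cite{CGP,Sta}. For classes which
are unramified everywhere, the problem is the henselian case of the purity
question of Colliot-Th\'el\`ene and Sansuc \cite[Question 6.4]{CTS}, see
\cite{EKW}. Our concern is ramification along $D$.

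\section{Preliminaries}

\subsection{Kummer covers and loop torsors}\label{ss_kummer}
We use the following facts from \cite[Proposition 2.9, Lemma 2.13]{G}. Over a
connected normal noetherian scheme, a twisted constant scheme is a disjoint
union of finite \'etale covers. Hence its rational sections are regular, and
$J$-torsors are isotrivial. Over a regular scheme, $J$-torsors extend across
closed subsets of codimension $\geq2$.

For $n$ prime to $p$ we put
$$
C=A[y_1,\dots,y_r]/(y_i^n-f_i),\qquad Y=\Spec C,\qquad \Gamma=\mu_n^r,
$$
and $y_i=f_i$ for $i>r$. The ring $C$ is regular local with parameters
$y_1,\dots,y_d$. The preimage $Y_D$ of $\Spec A_D$ is a $\Gamma$-torsor. So
torsors over $A_D$ are the same as $\Gamma$-equivariant torsors over $Y_D$, and
similarly for $K$. If $\Gamma$ also acts on the structure group $H$, an
equivariant torsor is understood to satisfy $\gamma(mh)=\gamma(m)\gamma(h)$.

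A \emph{pair} $(P,\phi)$ consists of a $\tG$-torsor $P$ and a homomorphism
$\phi:\Gamma\to\Aut(P)$. Every pair over $k$ lifts to $A$. A pair over $A$ and
an $A$-scheme $X$ with an action of $\Gamma$ give an equivariant torsor
$[P,\phi]=P\times_AX$. For $X=Y_D$ it descends to a torsor $E(P,\phi)$ over
$A_D$, and the tame loop torsors are exactly the $E(P,\phi)$ for varying $n$.
For all this see \cite[Lemma 5.2]{G}. The notion of tame loop torsor depends
only on $D$, not on the $f_i$.

\subsection{Quoted results}
A reductive group scheme is \emph{totally isotropic} if, Zariski locally, it
has a parabolic subgroup which contains no simple factor of the adjoint group
in any geometric fiber \cite[Definition 1.1]{C}.

\begin{theorem}[Gille]\label{thm_G}
{\rm(a)} \cite[Theorem 6.9]{G} The map \eqref{eq_gille} is injective.

\smallskip
\noindent{\rm(b)} \cite[Theorem 6.1]{G} Let $\tG$ act on a smooth projective
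$A$-scheme $X$ and let $E$ be a tame loop torsor. If the twist ${}^EX$ has a
$K_v$-point, it has an $A_D$-point.

\smallskip
\noindent{\rm(c)} \cite[Proposition 6.7]{G} If $\phi:\Gamma\to\tG$ centralizes
no nontrivial split subtorus of $G$, the twist of $G$ by $E(\tG,\phi)$ is
anisotropic over $K_v$.

\smallskip
\noindent{\rm(d)} \cite[Lemma 4.9, Corollary 4.15]{G} Let $H$ be a reductive
group over a field $\kappa$ in which $n$ is invertible, $Q$ an $H$-torsor and
$\psi:\mu_n\to\Aut(Q)$ a homomorphism. If the associated loop torsor over
$\kappa((t))$ is trivial, then $Q$ is trivial and $\psi$ factors through a
split torus.
\end{theorem}

\begin{theorem}\label{thm_line}
Let $H$ be a reductive group scheme over a ring $B$.

\smallskip
\noindent{\rm(a)} If $B$ is a field, the fibers of an $H$-torsor over $\PP^1_B$
at any two $B$-points are isomorphic.

\smallskip
\noindent{\rm(b)} If $H$ is totally isotropic, an $H$-torsor over $\PP^1_B$
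which is trivial at $\infty$ is trivial over $\bA^1_B$.

\smallskip
\noindent{\rm(c)} If $H$ is totally isotropic and $B$ is regular and contains a
field, every generically trivial $H$-torsor over $\bA^1_B$ comes from $B$.
\end{theorem}

Parts (a) and (b) are in \v Cesnavi\v cius--Fedorov \cite{CF}, see
\cite[Theorem 2.1]{C}. Part (c) is due to Stavrova, see \cite[Theorem 1.5]{C}.

\subsection{Equivariant torsors}

\begin{lemma}\label{lem_hensel}
Let $\Gamma$ act on a noetherian $A$-algebra $B$, let $I$ be a stable ideal,
and let $X$ be a smooth $B$-scheme with a compatible action. An equivariant
section of $X$ over $B/I$ lifts to an equivariant section over $B$ in the two
following cases:
\begin{enumerate}
\item[(a)] $B$ is local and $I$-adically complete;
\item[(b)] $B$ is finite free over a henselian local ring $B_0$ on which
$\Gamma$ acts trivially, $I$ is the radical of $B$, and $X$ is a torsor under a
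group of the shape \eqref{eq_shape}.
\end{enumerate}
\end{lemma}

\begin{proof}
The lifts across a square zero ideal form a torsor under a module on which
$\Gamma$ acts. There is a fixed lift because $\Gamma$ is diagonalizable. This
proves (a).

In case (b), the same argument lifts the section modulo the maximal ideal of
$B_0$. Its image in the \'etale scheme $X/G$ lifts uniquely, hence
equivariantly, to $B$. Replacing $X$ by the fiber over this lift, we may assume
$X$ affine. Then $R_{B/B_0}(X)^\Gamma$ is smooth over $B_0$
\cite[A.5.2, A.8.10]{CGPr}, and Hensel's lemma applies.
\end{proof}

We mostly apply this to $X=\Isom(F,F')$, in order to lift equivariant
isomorphisms.

\begin{lemma}\label{lem_fix}
Let $\Delta$ be a finite diagonalizable group of order invertible in a field
$\kappa$, acting on a smooth affine $\kappa$-group $H$. Let $M$ be an
equivariant $H$-torsor over a connected $\kappa$-scheme $T$ with trivial
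action. Then $M^\Delta$ is empty or is a torsor under the smooth group
$H^\Delta$. If $H^0$ is reductive, so is $(H^\Delta)^0$.
\end{lemma}

\begin{proof}
For the assertions on $H^\Delta$ see \cite[A.8.10, A.8.12]{CGPr}. \'Etale
locally on $T$ the torsor is trivial, and the action is given by a map from $T$
to the scheme $\mathcal Z$ of cocycles $\Delta\to H$. The scheme $M^\Delta$ is
the pullback of the orbit map $H\to\mathcal Z$ of the trivial cocycle. Since
$H^1(\Delta,\mathrm{Lie}\,H)=0$ for each twisted action, all orbit maps are
smooth. So all geometric orbits are open, hence closed. Thus $M^\Delta\to T$ is
smooth with open and closed image.
\end{proof}

\subsection{Models}
Let $X$ be a connected regular noetherian $A$-scheme with an action of
$\Gamma$. An open subset is \emph{big} if it contains all points of codimension
$\leq1$. A \emph{model} on $X$ is an equivariant $\tG$-torsor over a big stable
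open subset.

\begin{lemma}\label{lem_model}
Let $F$ be a model on $X$.

\smallskip
\noindent{\rm(1)} $F$ has a largest extension, and this is defined at all
points of codimension $\leq2$. The $J$-torsor $F/G$ extends equivariantly to
$X$.

\smallskip
\noindent{\rm(2)} The largest extension restricts to a model on each connected
regular stable divisor of $X$.

\smallskip
\noindent{\rm(3)} Let $x$ be a closed point fixed by $\Gamma$, with regular
parameters $z_1,\dots,z_m$ which are eigenfunctions. Then
$F|_{X\setminus\{x\}}$ extends to a model on the blow-up of $X$ at $x$.
\end{lemma}

\begin{proof}
(1) Restriction of torsors to a big open subset is fully faithful. Indeed
$\Isom(F,F')$ is affine over the twisted constant scheme $\Isom(F/G,F'/G)$, and
we apply \S\ref{ss_kummer} and Hartogs' lemma. So local extensions of $F$ glue
to a largest one, whose formation commutes with finite \'etale base change by
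descent. The action of $\Gamma$ extends by full faithfulness over
$\Gamma\times X$.

The torsor $F/G$ extends to $X$ and is trivialized by a finite \'etale cover.
Over this cover $F$ is induced from a $G$-torsor, which extends at the points
of codimension two by \cite[Th\'eor\`eme 6.13]{CTS}.

(2) This follows from (1).

(3) Put $X_j=\Spec\cO_{X,x}[z_2/z_1,\dots,z_j/z_1]$ for $1\le j\le m$. These
schemes are regular, and $X_{j+1}$ is a chart of the blow-up of $X_j$ along the
codimension two center $z_1=z_{j+1}=0$. So points of codimension $\leq 1$ of
$X_{j+1}$ map to points of codimension $\leq2$ of $X_j$. By (1), a model on
$X_j$ gives a model on $X_{j+1}$. The model on $X_m$ provides an extension of
$F$ at the generic point of the exceptional divisor.
\end{proof}

\subsection{Tame classes}\label{ss_tame}
For a height one prime $\gp$ of $A$, let $O_\gp$ be the henselization of
$A_\gp$ and $K_\gp$ its fraction field. A class $\xi\in H^1(K,\tG)$ is
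\emph{$D$-tame} if the following conditions hold.
\begin{enumerate}
\item[(i)] If $\gp$ is not one of the $D_i$, then $\xi_{K_\gp}$ comes from
$H^1(O_\gp,\tG)$.
\item[(ii)] If $\gp=(f_i)$ with $i\leq r$, there is an $n$ prime to $p$ such
that the pullback of $\xi$ to $K_\gp(f_i^{1/n})$ extends to a
$\mu_n$-equivariant torsor over $O_\gp[f_i^{1/n}]$.
\end{enumerate}
By Lemma \ref{lem_hensel}.(b), condition (ii) says that $\xi_{K_\gp}$ is a loop
class for $O_\gp$ with $n$ prime to $p$. Tame loop torsors are $D$-tame.

\begin{lemma}\label{lem_tame}
A class $\xi$ is $D$-tame if and only if, for some $n$ prime to $p$, it is the
descent of the generic fiber of a model $F$ on $Y$. If such a class comes from
a torsor $E$ over $A_D$, we can choose $F$ to extend the pullback of $E$ to
$Y_D$.
\end{lemma}

\begin{proof}
Let $\xi$ be $D$-tame and choose one $n$ for all the $D_i$. Spread $\xi$ out
over a dense open subset $U$ of $\Spec A_D$, using $E$ if it is given. For each
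of the finitely many height one primes $\gp\notin U$ we have an equivariant
extension over $C\otimes_AO_\gp$. By \'etale descent it glues with the generic
fiber to an extension over $C\otimes_AA_\gp$. Spreading these out gives a
model.

Conversely, given a model, descend it along the factors of $\Gamma$ which act
freely above $\gp$.
\end{proof}

\begin{lemma}\label{lem_auto}
Every torsor over $A_D$ is $D$-tame in the two following cases:
\begin{enumerate}
\item[(a)] $k$ has characteristic zero;
\item[(b)] $J$ is finite, $G$ has a maximal torus split by a Galois cover of
degree prime to $p$, and $p$ divides neither the degree of $J$ nor the order of
the Weyl group of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a maximal $A$-torus of $G$, chosen as in (b) in that case. Put
$\widetilde N=N_{\tG}(T)$ and $\widetilde W=\widetilde N/T$. Let $\gp=(f_i)$.
The class $\xi_{K_\gp}$ comes from $H^1(K_\gp,\widetilde N)$, because reductive
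groups over fields have maximal tori \cite[Lemma 2.20]{G}.

Put $L_m=K_\gp^{sh}(f_i^{1/m})$ and let $O_m$ be its valuation ring. Inertia
acts on the associated $\widetilde W$-torsor through a finite group of order
$m$ prime to $p$. So this torsor is trivial over $L_m$. By Hilbert 90 the
$\widetilde N$-torsor is trivial over $L_m$ too. It is therefore given by a
cocycle $c:\Gal(L_m/K_\gp)\to\widetilde N(L_m)$.

The twisted action $x\mapsto c_\sigma\sigma(x)$ on
$$
\widetilde N(L_m)/\widetilde N(O_m)=T(L_m)/T(O_m)=\tfrac1m X_*(T)
$$
is affine and factors through a finite group. This group embeds in the group of
linear parts, so its order $m'$ is prime to $p$. The barycenter of an orbit is
a fixed point in $\frac1{mm'}X_*(T)$. Hence, over $L_{mm'}$, the cocycle is
cohomologous to one with values in $\widetilde N(O_{mm'})$. Descent from the
strict henselization gives (ii) with $n=mm'$.
\end{proof}

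\section{The exceptional divisor}\label{sec_exc}

\subsection{Equivariant torsors on the line}

\begin{lemma}\label{lem_eqline}
Let $\Gamma$ act on a field $L$ containing $k$, in such a way that $\Spec L$ is
a torsor over $L^\Gamma$ under a quotient $\Gamma/\Delta$. Let $F$ be an
equivariant $\tG$-torsor over $\PP^1_L$, the action on the coordinate being
trivial. Then the fibers $F_0$ and $F_1$ are equivariantly isomorphic.
\end{lemma}

\begin{proof}
Put $M=\Isom(F_0\times\PP^1_L,F)$ and $H=\Aut(F_0)^0$. The identity is an
equivariant section $\iota$ of $M$ over $0$. The connected component of $M/H$
through $\iota$ is a finite \'etale cover of $\PP^1_L$ with a rational point,
so it has degree one. Its preimage $M_1$ in $M$ is an equivariant $H$-torsor.

By Lemma \ref{lem_fix}, $M_1^\Delta$ is an $H^\Delta$-torsor. By the same
argument, its connected component through $\iota$ is an equivariant torsor
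under the reductive group $(H^\Delta)^0$. As $\Delta$ acts trivially on it, it
descends to $\PP^1_{L^\Gamma}$. The descended torsor is trivial at $0$, hence
at $1$ by Theorem \ref{thm_line}.(a).
\end{proof}

\subsection{The loop torsor attached to a model}\label{ss_attached}
In this subsection we extract $n$-th roots of all $d$ parameters, so that
$\Gamma=\mu_n^d$. Let $\widetilde Y$ be the blow-up of $Y$ at its closed point.
Its exceptional divisor is $\PP=\PP^{d-1}_k$, with coordinates
$y_1,\dots,y_d$. It defines a valuation $w$ on the function field $L$ of $Y$.
We have $w|_K=nv$ and the residue degree is $n^{d-1}$. Hence the completion
$L_w=L\otimes_KK_v$ is a $\Gamma$-torsor over $K_v$.

By Lemma \ref{lem_model}, a model $F$ on $Y$ gives a model on $\widetilde Y$
which is defined at all points of codimension $\leq2$. We choose one and still
call it $F$.

\begin{proposition}\label{prop_exc}
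There is a pair $(P,\phi)$ such that $F$ is equivariantly isomorphic to
$[P,\phi]$ at the generic point of $\PP$ and, if $d\geq2$, at the generic point
of the hyperplane $y_d=0$ of $\PP$. If $F$ is pulled back from the Kummer cover
for $f_1,\dots,f_r$, then $\phi$ is trivial on the factors of $\Gamma$ of index
$>r$.
\end{proposition}

\begin{proof}
Let $\PP_j\subset\PP$ be given by $y_{j+1}=\dots=y_d=0$. Put $F_d=F|_\PP$, and
let $F_{j-1}$ be the restriction to $\PP_{j-1}$ of the largest extension of
$F_j$. These are models by Lemma \ref{lem_model}.(2). Since $\PP_1=\Spec k$,
the last one is a pair over $k$, which we lift to a pair $(P,\phi)$ over $A$.

We show by induction that $F_j\cong[P,\phi]$ at the generic point of $\PP_j$.
Let $j\geq 2$ and $\kappa=k(\PP_j)$. Let $X$ be the blow-up of $\PP_j$ at
$[0:\dots:0:1]$. By Lemma \ref{lem_model}.(3), $F_j$ gives a model on $X$. The
formula
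$$
s\longmapsto[y_1:\dots:y_{j-1}:sy_j]
$$
defines an equivariant morphism $\PP^1_\kappa\to X$. Its image lies in the
generic fiber of the projection $X\to\PP_{j-1}$, whose points have codimension
$\leq1$. So the model pulls back to an equivariant torsor over $\PP^1_\kappa$.
The fiber at $s=1$ is the generic fiber of $F_j$. The fiber at $s=0$ is the
pullback of the generic fiber of $F_{j-1}$. Lemma \ref{lem_eqline} completes
the induction.

For the last assertion let $i>r$. The $i$-th factor of $\Gamma$ acts trivially
on $F$ at the generic point of the divisor $y_i=0$ of $\widetilde Y$. By
density it acts trivially at all points of this divisor where $F$ is defined.
These include the generic point of the hyperplane $y_i=0$ of $\PP$. The same
reasoning passes from $F_j$ to $F_{j-1}$ for $j>i$, and shows that the $i$-th
factor acts trivially on $F_{i-1}$. It then acts trivially on
$F_{i-2},\dots,F_1$.
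\end{proof}

\section{Patching method}

\subsection{From the formal disc to the line}
Let $R$ be a complete noetherian local ring with maximal ideal $\gn$. Let
$\Gamma$ act on $R$, and on $R[[y]]$ with $y$ an eigenfunction. Let $\Lambda$
be the $\gn$-adic completion of $R[[y]][1/y]$. It is a complete local ring with
residue field $(R/\gn)((y))$.

Let $Z\subset\Spec R[[y]]$ be a stable closed subset which does not contain the
prime $\gn R[[y]]$, and let $V$ be its complement. Then $\Spec\Lambda$ maps to
$V$. By Weierstrass preparation, $Z$ lies in the zero locus of a distinguished
polynomial. So $Z$ is finite over $R$ and identifies with a closed subset of
$\PP^1_R$ contained in $\bA^1_R$.

\begin{lemma}\label{lem_patch}
Let $H$ be a smooth affine $R$-group scheme with a compatible action of
$\Gamma$. Let $M$ be an equivariant $H$-torsor over $V$ which has an
equivariant section over $\Lambda$. Then $M$ is the pullback of an equivariant
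$H$-torsor over $\PP^1_R\setminus Z$ which has an equivariant section over
$\infty$.
\end{lemma}

\begin{proof}
Put $R^+=R[[y]]$ and let $R^-$ be the $\gn$-adic completion of $R[y^{-1}]$. A
\emph{triple} consists of an $R^+$-module, an $R^-$-module, and an isomorphism
between their extensions to $\Lambda$.

Pullback is an equivalence from coherent sheaves on $\PP^1_R$ to triples of
finite modules, as in \cite{H}. Indeed, modulo $\gn^m$ this is formal gluing
along $y=0$ \cite[Tag 05ES]{St}, and one passes to the limit by Grothendieck's
existence theorem. Taking filtered colimits, quasi-coherent sheaves are
equivalent to filtered colimits of finite triples. This equivalence respects
tensor products and finite base change on $R$.

The section over $\Lambda$ defines a triple
$$
\mathcal T=\bigl(H^0(M,\cO_M),\ \cO(H)\otimes_RR^-\bigr).
$$
It is the filtered union of the finite triples $(N,W\otimes_RR^-)$. Here $W$
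runs over the finite subcomodules of $\cO(H)$, and $N$ over the finite
submodules of $H^0(V,M\wedge^HW)$ which generate the sheaf $M\wedge^HW$. So
$\mathcal T$ comes from a quasi-coherent sheaf $\mathcal B$ on $\PP^1_R$. By
full faithfulness, $\mathcal B$ inherits the algebra structure, the coaction of
$H$, and the $\Gamma$-linearization.

The map $\Spec R^+\sqcup\Spec R^-\to\PP^1_R$ is flat and its image contains all
closed points, so it is an fpqc cover. The preimage of $\PP^1_R\setminus Z$ is
$V\sqcup\Spec R^-$. There $\Spec\mathcal B$ becomes $M$ and the trivial
equivariant torsor respectively. Hence $\Spec\mathcal B$ is an $H$-torsor over
$\PP^1_R\setminus Z$. The section $\infty$ factors equivariantly through
$\Spec R^-$.
\end{proof}

\subsection{Comparison with a loop torsor}
We return to the notation of \S\ref{ss_kummer}, with $\Gamma=\mu_n^r$.

\begin{proposition}\label{prop_key}
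Assume that $A=S[[f_e,\dots,f_d]]$, where $r\leq e\leq d$ and $S$ is a complete
regular local ring with regular system of parameters $(f_1,\dots,f_{e-1})$. Let
$F$ be a model of $\xi$ on $Y$, whose domain $V$ contains the generic point of
$\{y_1=\dots=y_{e-1}=0\}$.

\smallskip
\noindent{\rm(1)} The class $\xi$ is the generic fiber of a tame loop torsor
$E_0$.

\smallskip
\noindent{\rm(2)} Assume that $Y_D\subset V$, that $F|_{Y_D}$ descends to $E$,
and that $({}^EG)_{K_v}$ is totally isotropic. If $r<e$, or if $A_D$ contains a
field, then $E\cong E_0$.
\end{proposition}

\begin{proof}
Put $Z=Y\setminus V$ and $y=y_e$.

\smallskip
\noindent\emph{Step 1: choice of an axis.}
Some $h\in C$ vanishes on $Z$ and has nonzero image in
$k[[y,f_{e+1},\dots,f_d]]$. If $d>e$, the elements $f_d-f_e^N$ for $N\geq 1$
are pairwise non-associate primes of this ring, so one of them does not divide
the image of $h$. We pass to the quotient by it and repeat.

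After replacing $f_i$ by suitable elements $f_i-f_e^{N_i}$ for $i>e$, we may
thus assume that $V$ contains the generic point $\eta$ of the axis
$$
\Spec k[[y]]=\{y_i=0\ \text{ for all } i\neq e\}.
$$
The new parameters are still fixed by $\Gamma$. Put
$A_0=S[[f_{e+1},\dots,f_d]]$ and $R=A_0[y_1,\dots,y_{e-1}]$. Then
$A=A_0[[f_e]]$ and $C=R[[y]]$, and $\eta$ is the prime $\gn R[[y]]$.

\smallskip
\noindent\emph{Step 2: the loop torsor.}
Restrict $F$ successively to the divisors $y_i=0$ for $i\neq e$, using Lemma
\ref{lem_model}.(2) each time. Since $\eta\in V$, nothing changes at $\eta$. We
obtain an equivariant torsor over $k[[y]]$ which extends $F_\eta$. Lift its
closed fiber to a pair $(P,\phi)$ over $A$, and put
$$
F^0=[P,\phi],\qquad E_0=E(P,\phi).
$$
Lemma \ref{lem_hensel}.(a) over $k[[y]]$ gives an equivariant isomorphism
$\alpha:F^0_\eta\to F_\eta$.

\smallskip
\noindent\emph{Step 3: reduction to a constant reductive group.}
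The torsor $F/G$ extends to $Y$. So $\alpha$ defines a section at $\eta$ of the
twisted constant $Y$-scheme $\Isom(F^0/G,F/G)$. This section extends to
$k[[y]]$ and then lifts uniquely to a section $\theta$ over $Y$. By uniqueness,
$\theta$ is equivariant.

Let $M\subset\Isom(F^0,F)$ be the fiber over $\theta$. It is an equivariant
torsor over $V$ under the reductive $A$-group $H={}^PG$, on which $\Gamma$ acts
through $\phi$. By Lemma \ref{lem_hensel}.(a), $\alpha$ lifts to an equivariant
section of $M$ over $\Lambda$.

Let $H_0$ be the reduction of $H$ modulo $f_e$, a group over $A_0$. The scheme
of group isomorphisms from $H_0\otimes_{A_0}A$ to $H$ is smooth
\cite[XXIV.1]{SGA3}. By Lemma \ref{lem_hensel}.(a) again, these two groups are
equivariantly isomorphic. So Lemma \ref{lem_patch} applies, and $M$ extends to
an equivariant $H_0$-torsor $\mathcal M$ over $\PP^1_R\setminus Z$ which is
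equivariantly trivial at $\infty$.

\smallskip
\noindent\emph{Step 4: removing the action.}
Define $\psi:\PP^1_{Y_D}\to\PP^1_R$, over the projection $Y_D\to\Spec R$, by
$$
s\longmapsto sy\quad\text{if } r=e,\qquad\qquad
s\longmapsto y+s-1\quad\text{if } r<e.
$$
In the first case $y$ is a unit on $Y_D$, and in the second it is fixed by
$\Gamma$. In both cases $\psi$ is equivariant for the trivial action on $s$. It
sends $\infty$ to $\infty$, and at $s=1$ it is the natural map
$Y_D\to\bA^1_R$.

Hence $\psi^*\mathcal M$ descends to a torsor $\mathcal N$ under ${}^{E_0}G$
over an open subset of $\PP^1_{A_D}$. It is trivial at $\infty$. Its pullback
to $s=1$ is the descent of $M$.

We have $\dim Z\leq d-2<\dim R$, so $Z$ does not dominate $\Spec R$. Therefore
$\mathcal N$ is defined on the whole of $\PP^1_K$. By Theorem
\ref{thm_line}.(a), its fiber at $1\in\PP^1(K)$ is trivial. A point of this
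fiber is an isomorphism from $E_{0,K}$ to a torsor of class $\xi$. This proves
(1).

\smallskip
\noindent\emph{Step 5: proof of {\rm(2)}.}
The parabolic subgroups of $G$ which contain no simple factor of the adjoint
group form a smooth projective $A$-scheme, on which $\tG$ acts. Its twist by
$E_0$ has a $K_v$-point by (1), hence an $A_D$-point by Theorem
\ref{thm_G}.(b). So ${}^{E_0}G$ is totally isotropic.

The function $y_1\cdots y_r$ now vanishes on $Z$. If $r<e$, it belongs to $R$,
so $\mathcal N$ is defined on the whole of $\PP^1_{A_D}$. By Theorem
\ref{thm_line}.(b), $\mathcal N$ is trivial at $s=1$.

If $r=e$, then $\mathcal N$ is defined on the affine line
$\PP^1_{A_D}\setminus\{0\}$. It is generically trivial, by Theorem
\ref{thm_line}.(a) over the field $K(s)$. By Theorem \ref{thm_line}.(c) it
comes from $A_D$, so its fibers at $1$ and $\infty$ are isomorphic.

In both cases we obtain a section of $\Isom(E_0,E)$ over $A_D$.
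\end{proof}

\section{The main cohomological result}

\subsection{Existence of the loop torsor, and dimension two}

\begin{proof}[Proof of Theorem \ref{thm_main}.(1)]
Choose a model $F$ of $\xi$ (Lemma \ref{lem_tame}) and pull it back to the
cover of \S\ref{ss_attached}. Let $(P,\phi)$ be given by Proposition
\ref{prop_exc}. As $\phi$ is trivial on the factors of index $>r$, it defines a
tame loop torsor $E_\xi=E(P,\phi)$ over $A_D$.

By Lemma \ref{lem_hensel}.(a), the isomorphism $F\cong[P,\phi]$ at the generic
point of $\PP$ lifts to the valuation ring of $L_w$. Descending from $L_w$ to
$K_v$ shows that $\xi$ and $E_\xi$ agree over $K_v$. Uniqueness is Theorem
\ref{thm_G}.(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}.(2) and (3) in case {\rm(a)}]
Choose a model $F$ of $\xi$, extending $E$ if $E$ is given. By Lemma
\ref{lem_model}.(1), it extends to the whole of $Y$. Lift its closed fiber to a
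pair $(P,\phi)$. By Lemma \ref{lem_hensel}.(b), we have $F\cong[P,\phi]$ over
$Y$. So $F|_{Y_D}$ descends to a tame loop torsor, which must be $E_\xi$.
\end{proof}

\subsection{The admissible case}
Models pull back to models along $A\to\widehat A$. The two rings have the same
field $K_v$, so the formation of $E_\xi$ commutes with completion. The next
lemma, applied to the scheme of isomorphisms, reduces the remaining cases to
that of a complete ring.

\begin{lemma}\label{lem_approx}
Assume that $A$ is excellent. Let $0\neq g\in A$ and let $X$ be a scheme
locally of finite presentation over $A[1/g]$. If $X$ has a point over
$\widehat A[1/g]$, it has a point over $A[1/g]$. If $X$ has a point over the
fraction field of $\widehat A$, it has a $K$-point.
\end{lemma}

\begin{proof}
In both cases $X$ has a point over $\widehat A[1/gh]$ for some $h\neq0$, with
$h=1$ in the first case. This point is defined over $A'[1/gh]$ for a finitely
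generated $A$-subalgebra $A'\subset\widehat A$ containing $h$. Choose $N$ with
$h\notin\gm^N\widehat A$, where $\gm$ is the maximal ideal of $A$. By
Artin--Popescu approximation \cite[Tag 07QY]{St}, there is an $A$-algebra map
$A'\to A$ congruent to the inclusion modulo $\gm^N$. It does not kill $h$, and
we specialize the point along it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}.(2) and (3) in case {\rm(b)}]
We may assume that $A$ is complete. By Lemmas \ref{lem_tame} and
\ref{lem_model}.(1), $\xi$ has a model which is defined at all points of
codimension $\leq2$, and which extends $E$ if $E$ is given. In particular it is
defined at the generic point of $\{y_1=y_2=0\}$. Apply Proposition
\ref{prop_key} with $e=3$. The resulting torsor $E_0$ is $E_\xi$ by uniqueness.
\end{proof}

\subsection{Any number of branches}
Case (c) follows from Lemma \ref{lem_approx} and the next statement, since a
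$D$-tame class stays tame when $D$ is enlarged.

\begin{proposition}\label{prop_many}
Let $A=k[[f_1,\dots,f_d]]$ with $d\geq3$, and let $r=d$. Let $E=E(P,\phi)$,
where $\phi$ is trivial on the factors of $\Gamma$ of index $>3$. A $D$-tame
class $\xi$ which agrees with $E$ over $K_v$ agrees with $E$ over $K$.
\end{proposition}

\begin{proof}
We argue by induction on $d$, for all $\tG$ at once. The case $d=3$ is
admissible, so let $d\geq4$.

It suffices to show that $\xi$ and $E$ agree over $K_\gp$ for $\gp=(f_i)$ and
each $i>3$. Indeed $\xi$ is then tame for $D_1+D_2+D_3$, and we conclude by the
admissible case and Theorem \ref{thm_G}.(a). By symmetry we take $i=d$. Let $F$
be a model of $\xi$, with the same $n$ as $\phi$, and put $F^1=[P,\phi]$.

\smallskip
\noindent\emph{Step 1: we may assume that $\tG$ is an affine $k$-group and that
$P$ is trivial.}
An equivariant isomorphism $F^1\cong F$ over $L_w$ gives an $L_w$-point of the
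twisted constant $Y$-scheme $\Isom(F^1/G,F/G)$. The component containing this
point is a finite \'etale cover of $Y$ with a point over $k(\PP)$. It has
degree one, as $k$ is algebraically closed in $k(\PP)$. So the point comes from
a section $\theta$ over $Y$, which is equivariant.

As in Step 3 of Proposition \ref{prop_key}, the fiber of $\Isom(F^1,F)$ over
$\theta$ is an equivariant torsor $M$ under $H={}^PG$, and $H$ with its action
is defined over $k$. The torsor $M$ has an equivariant point over $L_w$.

Put $\widetilde H=H\rtimes\mu_n^3$, and let $\Gamma$ act on $\widetilde H$ by
left translation through its first three factors. Then $F$ and $F^1$ are
induced from the equivariant $\widetilde H$-torsors $M\wedge^H\widetilde H$ and
$\widetilde H$, along the homomorphism $\widetilde H\to\Aut(P)$ given by the
inclusion and $\phi$. These two torsors are isomorphic over $L_w$. We may
therefore replace $\tG$ by $\widetilde H$.

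\smallskip
Write $\Gamma=\Gamma'\times\mu_n$, where $\mu_n$ is the last factor. Put
$A'=A/f_d$ and $Y'=\{y_d=0\}$. Let $K',L',v',w'$ be the analogues of $K,L,v,w$
for $A'$ and $Y'$. Note that $E$ is defined over $A'[1/f_1f_2f_3]$. Let $T$ be
a maximal split $k$-torus of the centralizer of $\phi$ in $G$.

\smallskip
\noindent\emph{Step 2: $T$ is a maximal split torus of $({}^EG)_{K'}$.}
Consider a split subtorus of $Z_G(T)/T$ which is centralized by $\phi$. Its
preimage is a split torus, on whose character group $\Gamma'$ acts unipotently,
hence trivially. By the maximality of $T$, the subtorus is trivial. Apply
Theorem \ref{thm_G}.(c) over $A'$ to $(Z_G(T)/T)\rtimes\Gamma'$. It shows that
the twist of $Z_G(T)/T$ by $E$ is anisotropic over $K'$, which is the claim.

\smallskip
\noindent\emph{Step 3: a model of $E$ with the right inertia.}
Let $F^0=[P_0,\phi_0]$ be given by Proposition \ref{prop_exc}, with
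$(P_0,\phi_0)$ defined over $k$. Then $E(P_0,\phi_0)=E_\xi\cong E$.

Descending $F^0|_{L'}$ along $\Gamma'$ gives a pair $(Q,\psi)$ over $K'$ for
the group $\mu_n$. Its loop torsor over $K'((f_d))$ is isomorphic to $E$. Such
an isomorphism singles out a $\mu_n$-stable component of $\Isom(E_{K'},Q)$.
This component is a pair for the reductive group $({}^EG)_{K'}$, with trivial
loop torsor. By Theorem \ref{thm_G}.(d), we have
$(Q,\psi)\cong(E_{K'},\lambda)$, where $\lambda$ factors through a split torus.
By Step 2 and the conjugacy of maximal split tori, we may take
$\lambda:\mu_n\to T$.

Put $F^2=[\tG,\phi|_{\Gamma'}\cdot\lambda]$. Then $F^2\cong F^0$ equivariantly
over $L'$. Moreover $F^2|_{Y_D}$ descends to $E$. Indeed $\lambda$ extends to a
cocharacter $\widetilde\lambda$ of $T$, and left translation by
$\widetilde\lambda(y_d)^{\pm 1}$ identifies $F^1$ and $F^2$ over $Y_D$.

\smallskip
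\noindent\emph{Step 4: the induction.}
The strict transform of $Y'$ in $\widetilde Y$ is the blow-up of $Y'$, and its
exceptional divisor is the hyperplane $y_d=0$ of $\PP$. By Proposition
\ref{prop_exc} and Lemma \ref{lem_hensel}.(a), we have $F\cong F^0$ over
$L'_{w'}$. Hence $F\cong F^2$ over $L'_{w'}$, equivariantly for $\Gamma$.

Let $\widetilde Z$ be the centralizer of $\lambda$ in $\tG$, and put
$$
F'=\bigl\{x\in F|_{Y'}\ \big|\ \zeta x=x\lambda(\zeta)
\text{ for all }\zeta\in\mu_n\bigr\}.
$$
This scheme is not empty, since it has a point over $L'_{w'}$. By Lemmas
\ref{lem_fix} and \ref{lem_model}.(2), the group $\widetilde Z$ has the shape
\eqref{eq_shape}, and $F'$ is a model on $Y'$ for $\widetilde Z$ and $\Gamma'$.

The same construction applied to $F^2$ gives $[\widetilde Z,\phi|_{\Gamma'}]$.
The two models are isomorphic over $L'_{w'}$, hence over $L'$ by the induction
hypothesis. Inducing from $\widetilde Z$ to $\tG$, we get a
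$\Gamma$-equivariant isomorphism $F\cong F^2$ over $L'$. By Lemma
\ref{lem_hensel}.(b), it lifts to $C\otimes_AO_\gp$ for $\gp=(f_d)$. So $\xi$
and $E$ agree over $K_\gp$.
\end{proof}

\begin{remarks}\label{rem_end}
(a) Suppose that $A$ is excellent and contains a field. By Proposition
\ref{prop_key} with $e=r$, the class $\xi$ is loop as soon as it has a model
defined at the generic point of $\{y_1=\dots=y_{r-1}=0\}$. The bound $r\leq3$
is used only to guarantee this. We do not know how to produce such a model when
$r\geq4$.

\smallskip
\noindent(b) For an admissible pair with $r=3$, the ring $\widehat A_D$ is
geometrically regular over the Dedekind ring $S[1/f_1f_2]$. The analogue of
Theorem \ref{thm_line}.(c) for such rings is announced in the revised version
of Liu's preprint \cite{L}. Granting it, the hypothesis that $A_D$ contains a
field can be dropped from Theorem \ref{thm_main}.(3). We have not used it.
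\end{remarks}

\section{Examples}

\subsection{The hypotheses are needed}\label{ss_counter}

\begin{example}[Tameness]
Let $A=k[[f_1,f_2]]$ with $p>1$, and let $D=D_1$. The equation
$t^p-t=f_2^2/f_1$ defines a $\mathbb Z/p\mathbb Z$-torsor over $A_D$. It is
trivial over $K_v$, because $v(f_2^2/f_1)=1$. It is ramified along $D_1$, so it
is not trivial over $K$.
\end{example}

\begin{example}[Isotropy]
The following is a homogeneous form of the Ojanguren--Sridharan module
\cite{OS}. Compare Fedorov's counterexamples to the Nisnevich conjecture
\cite{F}.

Assume that $d\geq3$ and $2\in A^\times$, and let $r\geq1$ be arbitrary. Let
$Q=(a,b)$ be a quaternion algebra over $A$, with standard generators
$\mathbf i,\mathbf j$, such that $Q_k$ is a division algebra. Put
$u=f_2+\mathbf if_1$ and $u'=f_3+\mathbf jf_1$. Consider the exact sequence of
right $Q$-modules
$$
0\to M\to Q^2\xrightarrow{(u,u')}Q\to Q/I\to0 .
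$$
The ideal $I$ contains $uu'-u'u=2\,\mathbf{ij}f_1^2$, and also $f_2^2-af_1^2$
and $f_3^2-bf_1^2$. So $Q/I$ has support $\{f_1=f_2=f_3=0\}$. Thus
$M\otimes_AA_D$ is projective of rank one over $Q\otimes_AA_D$, and it defines
a $\GL_1(Q)$-torsor. This torsor is trivial over $K$, hence $D$-tame.

Suppose that it is trivial. Then $M\otimes_AA_D$ has a generator $m\in M$, and
we may assume that $m\notin f_iM$ for $i\leq r$. The algebra $Q$ remains a
division algebra over the fraction field of the regular local ring $A/f_i$. So
$m$ generates $M$ at $(f_i)$, and hence at every prime of height one. As $M$ is
reflexive, we get $M\cong Q$. Then $Q/I$ has projective dimension $\leq2$ over
$A$. This is impossible for a nonzero module supported in codimension three.

So Theorem \ref{thm_main}.(3) fails without the isotropy condition for every
$d\geq3$.
\end{example}

\subsection{The orthogonal group}
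Assume that $2\in A^\times$. Gille asks at the end of \cite[\S7.2]{G} whether
every regular quadratic form over $A_D$ is stably diagonalizable. Balmer's
theory of Witt groups gives the answer, with no restriction on $A$ or $r$.

\begin{proposition}\label{prop_witt}
The Witt group $W(A_D)$ is generated by diagonal forms, and
$W(A_D)\to W(K_v)$ is injective. Every regular quadratic form over $A_D$ is
isometric over $K$ to a unique diagonalizable $A_D$-form.
\end{proposition}

\begin{proof}
We prove two assertions by induction on $r\geq0$: the groups $W^i(A_D)$ vanish
for $i\not\equiv0\bmod4$, and $W^0(A_D)=W(A_D)$ is generated by forms of rank
one. For $r=0$ the ring is local, and both are known \cite{B}.

Put $B=A[1/f_1\cdots f_{r-1}]$. The localization sequence \cite{B} and
d\'evissage \cite{Gs} give exact sequences
$$
W^i(B)\to W^i(A_D)\xrightarrow{\ \partial\ }W^i(B/f_r).
$$
The induction hypothesis applies to $B$ and to $B/f_r$, so the vanishing
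follows. For $i=0$, the map $\partial$ is $W(B)$-linear and sends
$\langle f_r\rangle$ to a form of rank one. The ring $B/f_r$ is factorial, and
its units lift to $B$. So every form of rank one over $B/f_r$ is the image of a
form of rank one over $A_D$. This completes the induction.

An element of the kernel of $W(A_D)\to W(K_v)$ is now represented by a diagonal
form which is hyperbolic over $K_v$. Diagonal forms are tame loop objects
\cite[Proposition 7.4.(4)]{G}, so this form is hyperbolic by Theorem
\ref{thm_G}.(a).

Finally, let $q$ be a regular form over $A_D$. By
\cite[Proposition 7.4.(3)]{G}, there is a unique diagonalizable form $q'$ with
$q_{K_v}\cong q'_{K_v}$. The two forms have the same rank and the same class in
$W(A_D)$. Witt cancellation gives $q_K\cong q'_K$.
\end{proof}

\end{document}
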